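\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Sec}{{\mathcal S}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\MA}{MA}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{corollary}{\bf Corollary}

\begin{document}

\title[Acyclic embeddings into elliptic threefolds]{Acyclic embeddings of open Riemann surfaces into elliptic threefolds and an obstruction to Stein targets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ritter proved that every open Riemann surface embeds acyclically into an elliptic manifold of dimension six, and asked whether the dimension can be lowered and whether the target can be made Stein. We lower the dimension to three, and show that a Stein target exists, in any dimension, only when the surface has abelian fundamental group. This answers in the negative L\'arusson's question whether every Stein manifold embeds acyclically into an elliptic Stein manifold. The obstruction is general: every finitely generated subgroup of the fundamental group of a Stein Oka manifold has subexponential growth.
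\end{abstract}

\maketitle

\section{Introduction}
\label{sec_introduction}

\noindent
Oka theory studies the complex manifolds into which Stein manifolds can be mapped holomorphically as freely as topology allows. Its modern form goes back to Gromov \cite{Gromov}, and the standard reference is Forstneri\v c's book \cite{Forstneric}.

A complex manifold $Y$ is \emph{Oka} if holomorphic maps to $Y$ defined near a compact convex set in any $\CC^n$ are uniform limits, on that set, of entire maps. It is \emph{elliptic} if some holomorphic vector bundle over $Y$ admits a holomorphic map to $Y$ that is the identity on the zero section and whose restriction to each fibre is submersive at the origin. Elliptic manifolds are Oka, and for Stein manifolds the two notions agree \cite{Gromov}. Throughout the paper, embeddings are proper and holomorphic, Riemann surfaces are connected, and a map is \emph{acyclic} if it is a homotopy equivalence.

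L\'arusson's holomorphic homotopy theory \cite{Larusson2004,Larusson2005} leads to the question whether every Stein manifold embeds acyclically into an elliptic Stein manifold. Ritter showed that open Riemann surfaces with abelian fundamental group do so \cite{RitterStrong}. He then embedded every open Riemann surface acyclically into an elliptic manifold $(\CC^3/\Gamma)\times\CC^3$, where $\Gamma$ is a free group of affine maps \cite[Thm.\ 3]{Ritter}, leaving open whether this target is Stein and whether the factor $\CC^3$ is needed. Recently Guo, Kusakabe and Wang \cite[Thm.\ 6.7]{GKW}, using the local characterisation of Oka manifolds in \cite{ADGWX}, proved that every closed complex submanifold of $\CC^{2q}$ embeds acyclically into an Oka open subset of $\CC^{2q+1}$. Their theorem does not provide elliptic or Stein targets, and they leave open the realisation of homotopy types by Stein Oka manifolds. We take up these questions in three steps.

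In Section \ref{sec_groups} we prove that all finitely generated subgroups of the fundamental group of a Stein Oka manifold have subexponential growth. The same holds for weakly pseudoconvex K\"ahler Oka manifolds. In particular, no Stein Oka manifold has the homotopy type of a figure eight. By contrast, every countable group is the fundamental group of an Oka domain in $\CC^5$ \cite{GKW}.

In Section \ref{sec_examples} we deduce that Ritter's manifolds $\CC^3/\Gamma$ with $\Gamma$ nonabelian are not Stein, nor even K\"ahler. We also show that a finitely generated linear or solvable group is the fundamental group of an elliptic Stein manifold exactly when it is virtually nilpotent.

Section \ref{sec_embeddings} contains the main result, Theorem \ref{thm_main}. Every open Riemann surface embeds acyclically into an elliptic manifold of dimension three, and it embeds acyclically into some elliptic Stein manifold if and only if its fundamental group is abelian. Thus L\'arusson's question has a negative answer, already for $\CC\setminus\{0,1\}$.

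\section{Fundamental groups of Stein Oka manifolds}
\label{sec_groups}

\noindent
Let a group be generated by a finite symmetric set $\Sigma$ containing the identity, and let $\Sigma^r$ be the set of products of $r$ elements of $\Sigma$. The group has \emph{subexponential growth} if $|\Sigma^r|^{1/r}\to1$, and \emph{exponential growth} otherwise. The free group $F_2$ has exponential growth. We call a complex manifold \emph{weakly pseudoconvex} if it has a continuous plurisubharmonic exhaustion function. Stein manifolds are K\"ahler and weakly pseudoconvex.

The Oka property will enter only through hypothesis (a) of the following theorem.

\begin{theorem}
\label{thm_growth}
Let $p:Z\to Y$ be a regular holomorphic covering of connected complex manifolds, with deck group $\Gamma$. Suppose that
\begin{enumerate}[\rm (a)]
\item every bounded plurisubharmonic function on $Z$ is constant;
\item every compact subset of $Y$ has a K\"ahler open neighbourhood $\Omega$ such that $\Omega$ or $p^{-1}(\Omega)$ is weakly pseudoconvex.
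\end{enumerate}
Then every finitely generated subgroup of $\Gamma$ has subexponential growth.
\end{theorem}

There are related results in other settings. Lyons and Sullivan \cite{LyonsSullivan} found nonconstant bounded harmonic functions on nonamenable Riemannian coverings; see \cite{LinZaidenberg} for a survey that includes holomorphic analogues. Holomorphically separable complex solvmanifolds have virtually nilpotent fundamental group \cite{HO}; see also \cite{Loeb}. Compact K\"ahler Oka manifolds have virtually abelian fundamental group, as deduced in \cite{GKW} from the preprint \cite{OpenAI}. Our proof uses none of these results. We estimate the volume of a sublevel set of an extremal function in two ways, from below by (a) and from above by the Monge--Amp\`ere operator.

Let $n=\dim Z\geq1$. Fix an open ball $B$, relatively compact in a coordinate chart of $Z$, whose $\Gamma$-translates are pairwise disjoint. Let $\alpha$ be a smooth closed semipositive $(1,1)$-form on an open set $W\supset\overline B$. A function $v$ on $W$ is \emph{$\alpha$-psh} if $v+\varphi$ is plurisubharmonic whenever $\varphi$ is a smooth local solution of $dd^c\varphi=\alpha$. For $m>0$ put
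\[
\mathcal F(W,\alpha,m)=\{v \text{ bounded and $\alpha$-psh on } W:\ v\leq0,\ v|_B\leq-m\}.
\]
This family contains the constant $-m$. Since $B$ is open, it also contains the upper semicontinuous regularisation of its own supremum. Hence it has a largest element $u_{W,\alpha,m}$, and $-m\leq u_{W,\alpha,m}\leq0$.

\begin{lemma}
\label{lem_spread}
Assume {\rm (a)}. Let $L\subset Z$ be compact and let $0<\theta<1$. There is an open set $U\Subset Z$ containing $\overline B\cup L$ with the following property. For each K\"ahler form $\omega$ on $U$ there is $m_0\geq1$ such that
\[
v\leq-\theta m\ \text{ on } L\qquad\text{for all } m\geq m_0 \text{ and } v\in\mathcal F(U,\omega,m).
\]
\end{lemma}

\begin{proof}
Exhaust $Z$ by open sets $U_1\Subset U_2\Subset\cdots$ containing $\overline B\cup L$. The functions $h_j=u_{U_j,0,1}$ decrease to a bounded plurisubharmonic function on $Z$. The limit equals $-1$ on $B$, hence everywhere by (a). The increasing open sets $\{h_j<-\theta\}$ therefore cover $L$, so $h_j<-\theta$ on $L$ for some $j$. Put $U=U_j$.

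Given $\omega$, the functions $g_k=u_{U,\omega/k,1}$ decrease to a bounded function $g$ on $U$. It is $(\omega/k)$-psh for every $k$, hence plurisubharmonic. Thus $g\in\mathcal F(U,0,1)$, and $g\leq h_j<-\theta$ on $L$. By compactness again, $g_{m_0}<-\theta$ on $L$ for some integer $m_0\geq1$. If $m\geq m_0$ and $v\in\mathcal F(U,\omega,m)$, then $v/m\in\mathcal F(U,\omega/m_0,1)$, so $v/m\leq g_{m_0}$.
\end{proof}

For a bounded $\omega$-psh function $u$, let $\MA(u)=(\omega+dd^cu)^n$ be the positive measure defined by Bedford and Taylor. We need three standard facts \cite{BT82,BT87}; see also \cite{GZ}.
\begin{enumerate}[(M1)]
\item (Chern--Levine--Nirenberg inequality.) For balls $B\Subset B'$ in $\CC^n$ there is a constant $C_0$ such that $\int_{\overline B}(dd^cw)^n\leq C_0\sup_{B'}|w|^n$ for all bounded plurisubharmonic $w$ on $B'$.
\item (Balayage.) If $w$ is bounded and plurisubharmonic on an open set $O\subset\CC^n$ and $D\Subset O$ is a ball, there is a bounded plurisubharmonic $\tilde w\geq w$ on $O$ with $\tilde w=w$ off $\overline D$ and $(dd^c\tilde w)^n=0$ on $D$.
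\item (Locality.) If $u$ and $v$ are bounded and $\omega$-psh, then the measures $\MA(\max(u,v))$ and $\MA(u)$ agree on the Borel set $\{u>v\}$.
\end{enumerate}

\begin{lemma}
\label{lem_volume}
Let $U\subset W$ be open neighbourhoods of $\overline B$, let $\omega$ be a K\"ahler form on $W$, and let $m\geq1$. Suppose that $\{b\leq-1\}\Subset W$ for some $b\in\mathcal F(W,\omega,m)$. Then $u=u_{W,\omega,m}$ satisfies
\[
\int_{\{u<-1\}}\omega^n\leq Cm^n,
\]
where $C$ depends only on $B$, $U$ and $\omega|_U$.
\end{lemma}

\begin{proof}
We first show that $\MA(u)$ vanishes on the open set $\{u<0\}\setminus\overline B$. About any point of this set choose coordinate balls $D\Subset D'$, relatively compact in the set, and a potential $\varphi$ of $\omega$ near $\overline{D'}$. If the balls are small enough, then
\[
\max_{\overline{D'}}u+\max_{\overline{D'}}\varphi-\min_{\overline{D'}}\varphi<0.
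\]
Apply (M2) to $w=u+\varphi$ and $D$. The maximum principle on $D'$ gives $\tilde w-\varphi<0$ there. So the function equal to $\tilde w-\varphi$ on $D'$ and to $u$ elsewhere lies in $\mathcal F(W,\omega,m)$. It is at least $u$, hence equal to $u$. Thus $\MA(u)=0$ on $D$.

Since $u\geq b$, the set $F=\{u\leq-1\}$ is relatively compact in $W$. Put $v=\max(u,-1)$. Then $u-v$ has compact support, and
\begin{gather*}
\MA(u)-\MA(v)=dd^c\big((u-v)T\big),\\
T=\sum_{k=0}^{n-1}(\omega+dd^cu)^k\wedge(\omega+dd^cv)^{n-1-k}.
\end{gather*}
Testing against a cutoff function equal to $1$ near $\overline F$ shows that this compactly supported signed measure has total mass zero. By (M3) it vanishes off $F$, so $\MA(u)$ and $\MA(v)$ give $F$ the same mass. On the open set $\{u<-1\}$ we have $v=-1$ and $\MA(v)=\omega^n$. Therefore
\[
\int_{\{u<-1\}}\omega^n\leq\int_F\MA(v)=\int_F\MA(u)\leq\int_{\overline B}\MA(u).
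\]
Finally, fix a ball $B'$ with $B\Subset B'\Subset U$ on which $\omega$ has a bounded potential $\varphi_0$. By (M1), the last integral is at most $C_0(\sup|\varphi_0|+m)^n$.
\end{proof}

The point of Lemma \ref{lem_volume} is that $C$ does not depend on $W$.

\begin{proof}[Proof of Theorem \ref{thm_growth}]
Let $\Sigma\subset\Gamma$ be a finite symmetric set containing the identity, and let $0<\theta<1$. Take $U$ from Lemma \ref{lem_spread} for $L=\bigcup_{\sigma\in\Sigma}\sigma\overline B$, and take $\Omega\supset p(\overline U)$ from (b). Let $\omega$ be the pullback to $p^{-1}(\Omega)$ of a K\"ahler form on $\Omega$. This determines the constants $m_0$ and $C$ of the two lemmas. Now fix $r\geq1$ and put
\[
m=2m_0\theta^{-r},\qquad E=\bigcup_{\gamma\in\Sigma^r}\gamma\overline U.
\]
We construct an open set $W$ with $E\subset W\subset p^{-1}(\Omega)$ and a function $b$ as in Lemma \ref{lem_volume}.

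Let $\psi$ be a continuous plurisubharmonic exhaustion of $p^{-1}(\Omega)$, or the pullback of such an exhaustion of $\Omega$. It is bounded below, and after subtracting a constant we have $\psi\leq-m$ on $E$. In the first case take $W=\{\psi<0\}$ and $b=\psi$.

In the second case we also need a smooth exhaustion $\tau$ of $Z$ such that $dd^c\tau$ is bounded over each compact subset of $Y$. Lift a complete Riemannian metric from $Y$ to $Z$, and let $\ell$ be the distance from a base point. Take a locally finite smooth partition of unity on $Y$, supported in evenly covered sets whose sheets have diameter at most $1$. Lift it, sheet by sheet, to a partition of unity $(\chi_a)$ on $Z$. Choose $z_a$ in the sheet belonging to $\chi_a$, and set $\tau=\sum \ell(z_a)\chi_a$. Then $|\tau-\ell|\leq1$, so $\tau$ is an exhaustion. At a point $z$ we have
\[
dd^c\tau=\sum\big(\ell(z_a)-\ell(z)\big)\,dd^c\chi_a,
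\]
and the coefficients of the nonzero terms have modulus at most $1$. This gives the required bound. The set $\{\psi\leq0\}$ is the preimage of a compact subset of $\Omega$, so $\delta\tau$ is $\omega$-psh on $\{\psi<0\}$ for some $\delta>0$. Put $b=\max(\psi,\delta\tau-c)$, with $c$ so large that $b\leq-m$ on $E$, and let $W=\{b<0\}$. Then $b\in\mathcal F(W,\omega,m)$ and $\{b\leq-1\}$ is compact.

In either case let $u=u_{W,\omega,m}$. We claim that for $0\leq k\leq r$,
\begin{equation}
\label{eq_induction}
u\leq-\theta^km\quad\text{on }\gamma B,\qquad\gamma\in\Sigma^k.
\end{equation}
This is clear for $k=0$. Suppose it holds for some $k<r$, and let $\gamma\in\Sigma^k$. Since $\gamma U\subset W$ and $\gamma^*\omega=\omega$, we have $u\circ\gamma\in\mathcal F(U,\omega,\theta^km)$. As $\theta^km\geq m_0$, Lemma \ref{lem_spread} gives $u\leq-\theta^{k+1}m$ on $\gamma\sigma B$ for all $\sigma\in\Sigma$. This proves \eqref{eq_induction}.

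Since $\theta^rm\geq2$, the disjoint sets $\gamma B$, $\gamma\in\Sigma^r$, all lie in $\{u<-1\}$. By Lemma \ref{lem_volume},
\[
|\Sigma^r|\int_B\omega^n\leq C(2m_0)^n\theta^{-nr}.
\]
Here $\omega$, $C$ and $m_0$ are independent of $r$. Hence $\limsup|\Sigma^r|^{1/r}\leq\theta^{-n}$, and we let $\theta\to1$.
\end{proof}

\begin{corollary}
\label{cor_oka}
Let $Y$ be a connected Oka manifold that is Stein or, more generally, K\"ahler and weakly pseudoconvex. Then every finitely generated subgroup of $\pi_1(Y)$ has subexponential growth. In particular, $\pi_1(Y)$ does not contain $F_2$.
\end{corollary}

\begin{proof}
The Oka property passes up and down coverings, and any two points of a connected Oka manifold lie on the image of a holomorphic map from $\CC$ \cite[Ch.\ 5]{Forstneric}. Bounded subharmonic functions on $\CC$ are constant, so the universal cover of $Y$ satisfies (a). Condition (b) holds with $\Omega=Y$.
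\end{proof}

Neither the K\"ahler condition nor pseudoconvexity can be omitted. The quotient of $\SL_2(\CC)$ by a cocompact lattice is a compact Oka manifold whose fundamental group contains $F_2$, and the Oka domains in $\CC^5$ from \cite{GKW} are K\"ahler.

\section{Stein and non-Stein examples of elliptic manifolds}
\label{sec_examples}

\noindent
We first apply Theorem \ref{thm_growth} to quotients of affine space.

\begin{corollary}
\label{cor_quotients}
Let $\Gamma\subset\Aut(\CC^n)$ act freely and properly discontinuously, and suppose that some finitely generated subgroup of $\Gamma$ has exponential growth. Then $\CC^n/\Gamma$ has no K\"ahler metric, and some compact subset of it has no Stein neighbourhood.
\end{corollary}

\begin{proof}
The covering $\CC^n\to\CC^n/\Gamma$ satisfies (a), so (b) must fail. If the quotient were K\"ahler, then (b) would hold with $\Omega=\CC^n/\Gamma$, because $\CC^n$ is weakly pseudoconvex. It would also hold if every compact set had a Stein neighbourhood.
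\end{proof}

Margulis \cite{Margulis} found a subgroup $\Gamma_0\cong F_2$ of $\Orth(2,1)\ltimes\RR^3$ whose action on $\RR^3$ is free and properly discontinuous. So is its action on $\CC^3$, since taking real parts is equivariant. Ritter proved that the quotient of $\CC^n$ by any free and properly discontinuous affine action is elliptic \cite[Thm.\ 1]{Ritter}. Thus $\CC^3/\Gamma$ is an elliptic $K(\Gamma,1)$ for each subgroup $\Gamma\subset\Gamma_0$. In \cite[Sec.\ 3]{Ritter} he asked whether $\CC^3/\Gamma_0$ is Stein or whether the Stein neighbourhoods of $\RR^3/\Gamma_0$ are limited in size. Corollary \ref{cor_quotients} shows that the second alternative holds, for $\Gamma_0$ and for all its nonabelian subgroups.

For two large classes of groups, the restriction in Corollary \ref{cor_oka} is the only one. The existence part of the next theorem is built on the classical Stein nilmanifolds; compare \cite{Loeb}.

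\begin{theorem}
\label{thm_nilpotent}
Let $\Gamma$ be a finitely generated group that is linear or virtually solvable. Then $\Gamma$ is the fundamental group of an elliptic Stein manifold if and only if it is virtually nilpotent. If $\Gamma$ is virtually nilpotent and torsion-free, the manifold can be chosen aspherical.
\end{theorem}

\begin{proof}
By the theorems of Tits, Milnor and Wolf \cite{Tits,Milnor,Wolf}, $\Gamma$ is virtually nilpotent or has exponential growth. So necessity follows from Corollary \ref{cor_oka}.

Conversely, let $\Gamma$ be virtually nilpotent. It has a torsion-free nilpotent normal subgroup $N$ of finite index $k$, and $N$ embeds in the group $G_\ZZ$ of upper unitriangular integer matrices of some size \cite{Segal}. Let $G$ be the corresponding group of complex matrices. A central series of $G$ that kills one matrix entry at a time exhibits $G_\ZZ\backslash G$ as an iterated principal $\CC^*$-bundle over a point. Hence $G_\ZZ\backslash G$ is Stein.

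Let $Z$ be the set of maps $f:\Gamma\to G$ with $f(\nu x)=\nu f(x)$ for all $\nu\in N$ and $x\in\Gamma$. Let $\Gamma$ act on $Z$ by $(\gamma f)(x)=f(x\gamma)$. Evaluation at coset representatives $x_1,\dots,x_k$ identifies $Z$ with $G^k$, which is biholomorphic to an affine space. The action is holomorphic, and $\nu\in N$ acts as left multiplication by $(x_j\nu x_j^{-1})_j\in G_\ZZ^k$. So $N$ acts freely and properly discontinuously, and $N\backslash Z$ is Stein, being a covering space of $(G_\ZZ\backslash G)^k$. As $N$ has finite index, $\Gamma$ also acts properly discontinuously.

Embed $\Gamma/N$ in some $\SL_l(\CC)$, where it acts by left multiplication. Then $\Gamma$ acts freely on the simply connected Oka manifold $Z\times\SL_l(\CC)$. The quotient is Oka and has fundamental group $\Gamma$. It is finitely covered by $(N\backslash Z)\times\SL_l(\CC)$, so it is Stein, and therefore elliptic. If $\Gamma$ is torsion-free, its finite stabilisers on $Z$ are trivial, and the factor $\SL_l(\CC)$ can be left out.
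\end{proof}

\section{Acyclic embeddings of open Riemann surfaces}
\label{sec_embeddings}

\noindent
In \cite{Ritter}, properness and injectivity are both supplied by the extra factor $\CC^3$. To remove that factor we must construct proper maps into $\CC^3/\Gamma$ itself, although this manifold is in general not Stein.

\begin{proposition}
\label{prop_embedding}
Let $\Gamma\subset\Orth(2,1)\ltimes\RR^3$ act freely and properly discontinuously on $\RR^3$, and let $M=\CC^3/\Gamma$. Every continuous map from an open Riemann surface $X$ to $M$ is homotopic to an embedding.
\end{proposition}

Write $z=x+iy\in\CC^3$. The translation parts of $\Gamma$ are real, so the function
\[
q(z)=y_1^2+y_2^2-y_3^2
\]
is $\Gamma$-invariant and descends to $M$. It is neither plurisubharmonic nor an exhaustion. Still, any map $X\to M$ along which $q$ tends to $+\infty$ is proper, and the two positive squares are enough to produce such a map. We control some coordinates while enlarging another, one boundary rectangle at a time. This device is borrowed from the constructions of proper minimal surfaces and null curves by Alarc\'on and L\'opez \cite{AL} and Alarc\'on and Forstneri\v c \cite{AF}. Here the coordinates exist only locally, so the modifications have to be glued.

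Let $\rho:\pi_1(X)\to\Gamma$ be induced by the given map. Let $\widetilde X$ be the universal cover of $X$, and let $A=(\widetilde X\times\CC^3)/\pi_1(X)$ be the flat affine bundle over $X$ with holonomy $\rho$. Denote its underlying vector bundle by $V$ and its space of global holomorphic sections by $\Sec$. The natural map $A\to M$ is a covering on each fibre. Through it, each $f\in\Sec$ gives a holomorphic map $\hat f:X\to M$ inducing $\rho$. As $M$ is aspherical, $\hat f$ is homotopic to the given map. We also regard $q$ as a function on $A$.

Over a simply connected open subset of $X$, a lift to $\widetilde X$ trivialises $A$. Such a trivialisation, followed by any element of $\Orth(2,1)$, will be called a system of \emph{flat coordinates}. In all flat coordinates $q$ is given by the formula above, and two such systems differ locally by a constant real affine map.

Call a compact set $E\subset X$ \emph{Runge} if no component of $X\setminus E$ is relatively compact. Such a set has a basis of Runge neighbourhoods. By the Mergelyan--Bishop theorem \cite{Bishop}, every continuous function on $E$ that is holomorphic in the interior $E^\circ$ is a uniform limit of functions in $\OO(X)$. The same holds for sections of $A$. Indeed, $H^1(X,\OO(V))=0$, and holomorphic vector bundles on $X$ are trivial, so $A\cong X\times\CC^3$ as a holomorphic affine bundle. We measure distances between sections in one fixed trivialisation of this kind.

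Choose a strictly subharmonic Morse exhaustion of $X$ with distinct critical values. Exhaust $X$ by regular sublevel sets $\varnothing=K_0\subset K_1\subset\cdots$, with $K_{j-1}\subset K_j^\circ$ and at most one critical point in each $K_j\setminus K_{j-1}$. These sets are Runge.

\begin{lemma}
\label{lem_push}
Let $K=K_{j-1}$, $L=K_j$ and $0\leq c<c'$. Every $f\in\Sec$ with $q(f)>c$ on $\partial K$ can be approximated uniformly on $K$ by sections $g\in\Sec$ such that $q(g)>c$ on $L\setminus K^\circ$ and $q(g)>c'$ on $\partial L$.
\end{lemma}

\begin{proof}
We first reduce to the case of a collar. Suppose that $L\setminus K$ contains a critical point. Its index is $0$ or $1$. So $L$ is a regular neighbourhood of a Runge set $K\cup J$, where $J$ is a point outside $K$ or an arc meeting $K$ only at its ends. The set $\{q>c\}\subset\CC^3$ is nonempty and connected, so $f|_K$ extends continuously over $J$ with $q>c$ there. After Mergelyan approximation we may assume that $f\in\Sec$ satisfies $q(f)>c$ on $\partial K\cup J$. Then $q(f)>c$ on $K'\setminus K^\circ$ for a thin, smoothly bounded regular neighbourhood $K'\subset L^\circ$ of $K\cup J$. It suffices to prove the assertion with $K'$ in place of $K$. In all cases we may therefore identify $L\setminus K^\circ$ with $\partial K\times[0,1]$, where $\partial L=\partial K\times\{1\}$.

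At each point of $\partial K$ there are flat coordinates in which the imaginary part of $f$ is $(\sqrt{q(f)},0,0)$. So we can divide $\partial K$ into finitely many closed arcs $\alpha_k$, at least three on each circle, with the following property. Near the rectangle $R_k=\alpha_k\times[0,1]$ there are flat coordinates in which the function
\[
q_k=y_1^2-y_3^2
\]
satisfies $q_k(f)>c$ on $\alpha_k$. Let $e_k=\partial/\partial z_2$ in these coordinates. This is a holomorphic section of $V$ on an open set $O_k\supset R_k$. Note that $q\geq q_k$, and that $q_k$ is unchanged by adding multiples of $e_k$.

Let $a$ be an endpoint of one of the arcs, and write $f(a)=x+iy$ in flat coordinates. Extend $f|_K$ over $\{a\}\times[0,1]$ by
\[
(a,t)\mapsto x+i(1+\lambda t)y,\qquad\lambda>0.
\]
This does not depend on the choice of flat coordinates. For both adjacent rectangles it multiplies the positive number $q_k(f(a))$ by $(1+\lambda t)^2$. The union of $K$ and these segments is Runge. Taking $\lambda$ large and approximating, we obtain $f_*\in\Sec$, as close to $f$ on $K$ as we wish, such that $q_k(f_*)>c$ on the three sides
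\[
\beta_k=(\alpha_k\times\{0\})\cup(\partial\alpha_k\times[0,1])
\]
and $q_k(f_*)>c'$ at the two corners $\partial\alpha_k\times\{1\}$.

Let $D_k=\alpha_k'\times[t_k,1]$, where $\alpha_k'$ is a closed arc in the interior of $\alpha_k$ and $0<t_k<1$. Let $N_k$ be the closure of $R_k\setminus D_k$. If $D_k$ fills enough of $R_k$, then
\begin{equation}
\label{eq_rim}
q_k(f_*)>c\ \text{ on } N_k,\qquad q_k(f_*)>c'\ \text{ on } N_k\cap\partial L.
\end{equation}
Having fixed $D_k$, choose $T>0$ so large that, for all $k$,
\begin{equation}
\label{eq_core}
q(f_*+iTe_k)>c'\quad\text{on } D_k.
\end{equation}

Fix $k$ and put $P=K\cup\bigcup_{l\neq k}R_l$. The compact sets $P$ and $D_k$ are disjoint. Their union is Runge, because $L$ is Runge and $L\setminus(P\cup D_k)=R_k\setminus(\beta_k\cup D_k)$ is connected and meets $\partial L$. Approximation on a small Runge neighbourhood of $P\cup D_k$ gives an open set $O\supset P$ and functions $h_{k,\nu}\in\OO(X)$ that tend uniformly to $0$ on $O$ and to $iT$ on $D_k$ as $\nu\to\infty$. Since $H^1(O\cup O_k,\OO(V))=0$, the difference map
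\[
\OO(O,V)\oplus\OO(O_k,V)\to\OO(O\cap O_k,V)
\]
is a surjection of Fr\'echet spaces. By the open mapping theorem, $h_{k,\nu}e_k=a_\nu-b_\nu$ on $O\cap O_k$, where $a_\nu\to0$ in $\OO(O,V)$ and $b_\nu\to0$ in $\OO(O_k,V)$. The sections $a_\nu$ and $h_{k,\nu}e_k+b_\nu$ glue to a holomorphic section $s_{k,\nu}$ of $V$ on $O\cup O_k\supset L$.

Put $g_\nu=f_*+\sum_ks_{k,\nu}$. Then $g_\nu\to f_*$ uniformly on $K$, and
\[
g_\nu-(f_*+h_{k,\nu}e_k)\to0\quad\text{uniformly on } R_k.
\]
Hence $q_k(g_\nu)\to q_k(f_*)$ uniformly on $R_k$, however large $h_{k,\nu}$ is there. Also $g_\nu\to f_*+iTe_k$ uniformly on $D_k$. By \eqref{eq_rim}, \eqref{eq_core} and $q\geq q_k$, the section $g_\nu$ satisfies both required inequalities when $\nu$ is large. Any $g\in\Sec$ close enough to it on $L$ does so too.
\end{proof}

The next lemma is the usual general position argument.

\begin{lemma}
\label{lem_generic}
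Every $f\in\Sec$ is a locally uniform limit of sections $g\in\Sec$ for which $\hat g$ is an injective immersion.
\end{lemma}

\begin{proof}
Let $(w_1,w_2,w_3)$ embed $X$ into $\CC^3$. Let $H$ be the span of the products of $1,w_1,w_2,w_3$ with the members of a holomorphic frame of $V$. Elements of $H$ take arbitrary values at any two distinct points, and have arbitrary $1$-jets at any one point. Write $g_s=f+s$ for $s\in H$. The map
\[
(s,a,a')\mapsto\big(\hat g_s(a),\hat g_s(a')\big)\in M\times M,\qquad a\neq a',
\]
is a submersion, so the preimage of the diagonal has complex dimension $\dim H+2-3$ or is empty. Likewise, the pairs $(s,a)$ with $d\hat g_s(a)=0$ form a submanifold of dimension $\dim H+1-3$. Both sets project to null sets in $H$, and we choose $s$ small and outside these projections.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_embedding}]
Start with any $f_0\in\Sec$ and $\delta_0=1$. Suppose that $f_{j-1}$ and $\delta_{j-1}$ have been chosen, with $q(f_{j-1})>j-1$ on $\partial K_{j-1}$. Lemmas \ref{lem_push} and \ref{lem_generic} give $f_j\in\Sec$ such that $\hat f_j$ is an injective immersion, $|f_j-f_{j-1}|<\delta_{j-1}/2$ on $K_{j-1}$, and
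\[
q(f_j)>j-1\ \text{ on } K_j\setminus K_{j-1}^\circ,\qquad q(f_j)>j\ \text{ on }\partial K_j.
\]
By compactness and the Cauchy estimates, there is $\delta_j\in(0,\delta_{j-1}/2)$ with the following property. If $g\in\Sec$ and $|g-f_j|\leq\delta_j$ on $K_j$, then $\hat g$ is an injective immersion on $K_{j-1}$ and $q(g)>j-1$ on $K_j\setminus K_{j-1}^\circ$.

The sections $f_j$ converge to some $f\in\Sec$ with $|f-f_j|\leq\delta_j$ on $K_j$ for all $j$. So $\hat f$ is an injective immersion, and $q\circ\hat f>j$ outside $K_j$ for all $j$. Since $q$ is bounded on compact subsets of $M$, the map $\hat f$ is proper.
\end{proof}

Combining this with Section \ref{sec_groups} gives the main result.

\begin{theorem}
\label{thm_main}
Every open Riemann surface $X$ embeds acyclically into an elliptic manifold of dimension three. Moreover, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item The group $\pi_1(X)$ is abelian.
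\item The surface $X$ embeds acyclically into an elliptic Stein manifold.
\item Some continuous map from $X$ to a weakly pseudoconvex K\"ahler Oka manifold is injective on fundamental groups.
\end{enumerate}
\end{theorem}

\begin{proof}
The surface $X$ is aspherical and $\pi_1(X)$ is free of at most countable rank. So $\pi_1(X)$ is isomorphic to a subgroup $\Gamma$ of Margulis' group $\Gamma_0\cong F_2$, and there is a homotopy equivalence from $X$ to the elliptic threefold $\CC^3/\Gamma$. By Proposition \ref{prop_embedding} it is homotopic to an embedding.

That (i) implies (ii) is Ritter's result \cite{RitterStrong}, with target $\CC^2$ or $\CC\times\CC^*$. Clearly (ii) implies (iii). A nonabelian free group contains $F_2$, so (iii) implies (i) by Corollary \ref{cor_oka}.
\end{proof}

The dichotomy has a counterpart in higher dimensions.

\begin{corollary}
Let $X$ be a connected aspherical Stein manifold whose fundamental group is finitely generated and is linear or virtually solvable. Then $X$ embeds acyclically into an elliptic Stein manifold if and only if $\pi_1(X)$ is virtually nilpotent.
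\end{corollary}

\begin{proof}
Necessity is contained in Theorem \ref{thm_nilpotent}. For the converse, $\pi_1(X)$ is torsion-free because $X$ is a finite-dimensional aspherical manifold. So the same theorem gives an elliptic Stein manifold $Y$ homotopy equivalent to $X$. We conclude as in \cite[Lemma 1]{Ritter}. By Gromov's Oka principle \cite{Gromov}, a homotopy equivalence $X\to Y$ is homotopic to a holomorphic map. Pairing this map with an embedding $X\to\CC^N$ gives an acyclic embedding into the elliptic Stein manifold $Y\times\CC^N$.
\end{proof}

When $\pi_1(X)$ is nonabelian, three is the least possible dimension for a target that is an affine quotient of $\CC^n$. The affine group of $\CC$ is solvable. If a group acts freely on $\CC^2$ by affine maps, then all its linear parts have $1$ as an eigenvalue. Their Zariski closure in $\GL_2(\CC)$ therefore does not contain $\SL_2(\CC)$, so the group is virtually solvable. We do not know whether an elliptic surface of some other kind can serve as a target. Nor do we know whether a finitely generated group of intermediate growth can be the fundamental group of a Stein Oka manifold, or whether L\'arusson's question has a positive answer for simply connected Stein manifolds.

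\end{document}
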